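\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CSP}{\textsc{Continuous Skolem Problem}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\begin{frontmatter}

\title{The Continuous Skolem-Pisot Problem: Bounding the Zeros
without Baker's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Delvenne, Jungers and Blondel considered linear differential equations whose
dominant eigenvalues are nondefective and have at least two nonzero frequencies,
all rationally independent. They proved that one can decide whether a trajectory
meets a hyperplane infinitely often, and can bound the meeting times when it does
not. Their proof rests on Baker's theorem on linear forms in logarithms. We give a
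short proof which quotes no result of transcendence theory: its only tools beyond
basic algebra and calculus are Kronecker's density theorem and B\'ezout's theorem
for plane curves. We also give a direct proof, with integer matrices, of their
result that the nonnegativity problem is NP-hard.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The Skolem-Pisot problem is to decide whether some term of a linear recurrent
sequence vanishes. It is NP-hard \cite{BP02}, and whether infinitely many terms
vanish is decidable \cite{BM}. Bell, Delvenne, Jungers and Blondel \cite{BDJB}
raised the corresponding questions in continuous time, for the zeros $t\geq 0$ of
$$
f(t)=\mathbf c^T\exp(At)\,\mathbf x(0).
$$

Their main theorem \cite[Theorem 14]{BDJB}\footnote{Numbers refer to the arXiv
version. This is Theorem 15 of the journal version.} treats the case in which $f$,
after scaling, is a constant plus at least two independent oscillations plus an
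exponentially small term. It says that the existence of infinitely many zeros is
decidable, and that a finite set of zeros has a computable upper bound. The
difficulty is to show that two of the oscillations cannot peak almost
simultaneously at a late time. In \cite{BDJB} this is deduced from Baker's
quantitative theorem for linear forms in logarithms with algebraic coefficients
\cite{Ba75}. The later work of Chonev, Ouaknine and Worrell \cite{COW1,COW2}
quotes that deduction, and we know of no proof which avoids Baker's theorem.
The most economical substitute that we know is Waldschmidt's proof of a weak form
of it \cite[Chapters 5--7]{Wa00}, which needs a zero estimate on algebraic groups
and an analytic estimate for determinants in several complex variables.

In this paper we prove the theorem in full, including the separation of the peaks,
by estimating one determinant. Baker's theorem gives a separation of $t^{-N}$, but
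any bound that decays more slowly than every exponential is enough. We settle for
$e^{-O(\sqrt t)}$, and this leaves room for very crude arguments. The zero estimate
comes down to a Vandermonde determinant and the intersection of two plane curves.
The analytic estimate comes down to truncating the exponential series and counting
monomials. No heights, auxiliary function, extrapolation or Schwarz lemma appear.

The ingredients have a history. Interpolation determinants are due to Laurent
\cite{La94}. Ours has the shape used in Schneider's method in several variables
\cite{Wa00} and in work on three logarithms, see \cite{MV}. The elimination step in
Lemma~\ref{zeroLem} is adapted from Nesterenko's zero lemma for two logarithms
\cite{LMN}, and intersecting translates as in Lemma~\ref{planeLem} is the basic idea
of zero estimates going back to Masser \cite{Ma81}. Our contribution is to combine
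the simplest cases of these devices into a complete proof of the theorem.

The other principal result of \cite{BDJB}, its Theorem 15, is that nonnegativity of
$f$ is NP-hard, and decidable in exponential time, for skew-symmetric $A$. In
Section~\ref{hardSec}, which is independent of Section~\ref{decSec}, we prove the
hardness by an explicit reduction that needs neither irrational frequencies nor
Kronecker's theorem.

\section{Preliminaries}

The eigenvalues of a matrix with greatest real part are called \emph{dominant}. An
eigenvalue $\lambda$ is \emph{nondefective} if all its Jordan blocks have size one,
and its \emph{frequency} is $|\Im(\lambda)|$. An algebraic number is given by its
minimal polynomial and an isolating interval or rectangle.

If $K$ is a number field of degree $g$, the \emph{conjugates} of $\xi\in K$ are its
images under the $g$ embeddings $\sigma:K\to\C$. The norm of a nonzero algebraic
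integer $\xi\in K$ is a nonzero rational integer, so
\begin{equation}\label{norm}
\prod_\sigma|\sigma(\xi)|\geq 1.
\end{equation}
We shall use two classical theorems.

\begin{thm} (\textsc{Kronecker}, see \cite[Chapter XXIII]{HW})
If $\omega_1,\ldots,\omega_p\in\R$ are linearly independent over $\Q$, then for every
$T$ the points $(\omega_1t,\ldots,\omega_pt)$ with $t\geq T$ are dense in
$(\R/2\pi\Z)^p$.
\end{thm}

\begin{thm} (\textsc{B\'ezout}, see \cite[Chapter 5]{Fu})
Two coprime polynomials in $\C[X,Y]$ of degree at most $d$ have at most $d^2$ common
zeros in $\C^2$.
\end{thm}

\section{The Problem in Continuous Time}

An instance of the \CSP{} is a triple $(A,\mathbf c,\mathbf x(0))$, where $A$ is an
$n\times n$ matrix, $\mathbf c$ and $\mathbf x(0)$ are vectors, and all entries are
real algebraic numbers. Its \emph{solutions} are the zeros $t\geq0$ of
$f(t)=\mathbf c^T\exp(At)\mathbf x(0)$. From the Jordan form of $A$ one computes
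$$
f(t)=\sum_\lambda P_\lambda(t)e^{\lambda t}.
$$
Here $\lambda$ runs over the distinct eigenvalues, and $P_\lambda$ is a polynomial
with algebraic coefficients, which is constant if $\lambda$ is nondefective.

We keep the conventions under which the theorem is proved in \cite{BDJB}. Instances
are \emph{reduced}, meaning that eigenvalues with $P_\lambda=0$ have been discarded
beforehand. Eigenvalues may be multiple, but each is counted once.

Suppose that the dominant eigenvalues are nondefective, with real part $\rho$ and
distinct nonzero frequencies $\omega_1,\ldots,\omega_p$. For $z\neq0$ we have
$$
ze^{i\omega t}+\bar ze^{-i\omega t}=2|z|\cos(\omega t-2\pi\phi),
\qquad\text{where } e^{2\pi i\phi}=\bar z/|z|.
$$
Pairing conjugate terms therefore gives, for $t\geq0$,
\begin{equation}\label{normal}
e^{-\rho t}f(t)=\gamma_0+\sum_{j=1}^p\gamma_j\cos(\omega_jt-2\pi\phi_j)+h(t),
\qquad |h(t)|\leq Ce^{-rt}.
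\end{equation}
The $\gamma_j$ are computable real algebraic numbers with $\gamma_j>0$ for $j\geq1$.
Each $\phi_j$ lies in $[0,1)$, and $e^{2\pi i\phi_j}$ is a computable algebraic
number. The function $h$ collects the nondominant terms, so suitable rationals
$C,r>0$ can be computed as well.

\section{A Decidable Case}\label{decSec}

The main theorem is preceded by three lemmata. The first two produce a nonzero
determinant, and the third uses it to separate the peaks of two cosines.

\begin{lem}\label{planeLem}
Let $\Gamma\subset\C^2$ be a nonempty finite set with at most $S$ points on any line.
If a nonzero polynomial $Q$ of degree at most $d$ vanishes on $\Gamma+\Gamma$, then
$|\Gamma|\leq\max(d^2,dS)$.
\end{lem}

\begin{proof}
Write $Z=(X,Y)$. The translates $Q(Z+v)$, $v\in\Gamma$, all vanish on $\Gamma$. If
they have no common factor, then a generic linear combination of them is divisible by
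no irreducible factor of the first one. B\'ezout's theorem then gives
$|\Gamma|\leq d^2$.

Otherwise they all vanish on an irreducible curve $V$, and each $V+v$ with
$v\in\Gamma$ is one of the at most $d$ components of the curve $Q=0$. If $V+v=V+v'$
with $v\neq v'$, then $V$ contains an infinite progression with difference $v-v'$,
so $V$ is a line parallel to $v-v'$. Hence the points $v$ giving any one component are
collinear, and $|\Gamma|\leq dS$.
\end{proof}

Let $\beta\in\R$ be irrational, let $k,l\in\Z$, and put $\theta=k\beta-l$. Let
$\alpha_1,\alpha_2$ be nonzero complex numbers. To each $(a,b,c)\in\Z^3$ we attach the
point and the value
$$
v=(a+b\beta,\;c+b\theta),\qquad \chi(v)=\alpha_1^a\alpha_2^b.
$$
As $\beta$ is irrational, $v$ determines $(a,b,c)$. Thus $\chi$ is well defined and
$\chi(v+v')=\chi(v)\chi(v')$. Let $\Gamma_S$ be the set of the $S^3$ points with
$0\leq a,b,c<S$.

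\begin{lem}\label{zeroLem}
Suppose that $\alpha_1,\alpha_2$ are not both roots of unity. Let $L\leq S\leq D$ be
positive integers with $(2LD)^2<S^3$ and $2S^2<k$. Then the $LD^2$ functions
$$
X^\mu Y^\nu\chi^s\qquad(0\leq\mu,\nu<D,\quad 0\leq s<L)
$$
are linearly independent on $\Gamma_{3S}$.
\end{lem}

\begin{proof}
We first check that a line contains at most $S$ points of $\Gamma_S$. If $v,v'$ are
parallel differences of points of $\Gamma_S$, with triples $(a,b,c)$ and $(a',b',c')$,
then
$$
0=\det(v,v')=(ac'-a'c)+(bc'-b'c)\beta+(ab'-a'b)(k\beta-l).
$$
The total coefficient of $\beta$ must vanish. Since $|bc'-b'c|<2S^2<k$, this forces
$ab'-a'b=bc'-b'c=0$, and then $ac'-a'c=0$. So collinear points of $\Gamma_S$ come from
collinear points of $\{0,\ldots,S-1\}^3$, and there are at most $S$ of those.

Now suppose that $\sum_{s\in I}P_s\chi^s$ vanishes on $\Gamma_{3S}$, where
$\emptyset\neq I\subseteq\{0,\ldots,L-1\}$ and the $P_s$ are nonzero polynomials of
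total degree less than $2D$. Choose $u=(1,0)$ or $u=(\beta,\theta)$ so that
$\zeta=\chi(u)$ is not a root of unity. For $v\in\Gamma_S+\Gamma_S$ and
$0\leq j<|I|$, the point $v+ju$ lies in $\Gamma_{3S}$, whence
$$
\sum_{s\in I}\zeta^{js}P_s(v+ju)\,\chi(v)^s=0.
$$
This square system has the nonzero solution $(\chi(v)^s)_{s\in I}$. Therefore
$$
Q(Z)=\det\big(\zeta^{js}P_s(Z+ju)\big)_{0\leq j<|I|,\ s\in I}
$$
vanishes on $\Gamma_S+\Gamma_S$. Translation does not change the leading homogeneous
part of a polynomial. So the part of $Q$ of degree $\sum_s\deg P_s$ is the product of
the leading parts of the $P_s$ and the nonzero Vandermonde determinant
$\det(\zeta^{js})$. Thus $Q\neq0$ and $\deg Q\leq 2LD$. Lemma~\ref{planeLem} gives
$S^3\leq(2LD)^2$, a contradiction.
\end{proof}

\begin{lem}\label{sepLem}
Let $\beta$ be a real irrational algebraic number, and let $\phi_1,\phi_2\in[0,1)$ be
such that $\alpha_1=e^{2\pi i\phi_1}$ and $\alpha_2=e^{2\pi i\phi_2}$ are algebraic.
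One can compute $k_0$ such that, for all integers $k\geq k_0$ and $l$,
$$
|\beta(k+\phi_1)-(l+\phi_2)|>e^{-\sqrt k}.
$$
\end{lem}

\begin{proof}
Put $\delta=\beta(k+\phi_1)-(l+\phi_2)$, and suppose that $|\delta|\leq e^{-\sqrt k}$
with $k$ large. Throughout the proof, the thresholds meant by ``large'' and the
constants in $O(\cdot)$ are computable from $\beta,\alpha_1,\alpha_2$. Note that
$l=O(k)$. Let $g$ be the degree of $K=\Q(\beta,\alpha_1,\alpha_2)$, and fix an integer
$q\geq1$ for which $q\beta,q\alpha_1,q\alpha_2$ are algebraic integers.

If $\alpha_1,\alpha_2$ are both roots of unity, we may also take
$q\phi_1,q\phi_2\in\Z$. Then $q^2\delta$ is a nonzero algebraic integer whose norm is
$O(k^{g-1}e^{-\sqrt k})$, contrary to (\ref{norm}). Assume from now on that they are
not both roots of unity, and set
$$
m=\lfloor k^{1/14}\rfloor,\quad L=8m,\quad S=m^5,\quad D=m^6,\quad R=m^7,\quad
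N=LD^2=8DR.
$$

\emph{A nonzero algebraic integer.}
Lemma~\ref{zeroLem} applies once $m>256$. So there are $N$ points of $\Gamma_{3S}$ at
which the values of the $N$ functions $q^{50D}X^\mu Y^\nu\chi^s$ form a nonsingular
matrix $M$. Its entries are
$$
q^{50D}(a+b\beta)^\mu(c+b\theta)^\nu\alpha_1^{as}\alpha_2^{bs}.
$$
Apart from the power of $q$, this is a product of at most $2D+6LS=50D$ factors. Each
factor has all its conjugates at most $k^2$ in modulus, and becomes an algebraic
integer when multiplied by $q$. Put $H=(qk^2)^{50D}$. Then $\det M$ is a nonzero
algebraic integer of $K$ whose conjugates are at most $(NH)^N$ in modulus.

\emph{A nearby matrix of half the rank.}
Since $\beta\phi_1+\theta=\phi_2+\delta$, the linear form $W=\phi_1X+Y$ satisfies
$$
W(v)=a\phi_1+b\phi_2+c+b\delta.
$$
On $\Gamma_{3S}$ we thus have $\chi^s=e^{2\pi i(sW-sb\delta)}$, where $sW$ and $sb$ are
real and $O(D)$. Let $F(z)=\sum_{j<R}(2\pi iz)^j/j!$. By Taylor's formula,
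$$
|\chi^s-F(sW)|\leq2\pi sb|\delta|+\frac{|2\pi sW|^R}{R!}\leq e^{-R/2}
$$
for large $k$, because $|\delta|\leq e^{-R}$, $R!\geq(R/e)^R$ and $R=mD$.

Let $M_0$ be obtained from $M$ by replacing $\chi^s$ with $F(sW)$. The entries of
$M-M_0$ are at most $He^{-R/2}$ in modulus, and those of $M_0$ are at most $2H$.
Substituting $Y=W-\phi_1X$ turns every $X^\mu Y^\nu F(sW)$ into a polynomial of degree
less than $2D$ in $X$ and less than $2R$ in $W$. Hence
$$
\operatorname{rank}M_0\leq4DR=N/2.
$$

\emph{Comparison.}
Expand $\det(M_0+(M-M_0))$, by linearity in the columns, into $2^N$ determinants.
Each nonzero one takes at least $N/2$ columns from $M-M_0$, so
$$
|\det M|\leq2^NN!\,(2H)^Ne^{-RN/4}\leq(4NH)^Ne^{-RN/4}.
$$
Multiplying by the other $g-1$ conjugates and using (\ref{norm}), we get
$1\leq(4NH)^{gN}e^{-RN/4}$. In other words,
$$
m^7=R\leq4g\log(4NH)=O(m^6\log m),
$$
which is false for large $k$.
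\end{proof}

We can now prove the main theorem of \cite{BDJB}. The criterion for infinitely many
solutions is the one found there.

\begin{thm}\label{mainThm}
Consider the instances of the \CSP{} which have at least four dominant eigenvalues, all
nondefective, whose distinct nonzero frequencies are linearly independent over $\Q$.
For these instances:
\begin{itemize}
\item one can decide whether the set of solutions is infinite;
\item when it is finite, one can compute $T$ such that it is contained in $[0,T]$.
\end{itemize}
\end{thm}

\begin{proof}
At most one dominant eigenvalue is real, so (\ref{normal}) holds with $p\geq2$.
Replacing $f$ by $-f$ if necessary, we assume $\gamma_0\leq0$. Compute the sign of the
algebraic number $\gamma=\gamma_0+\gamma_1+\cdots+\gamma_p$.

Suppose that $\gamma>0$. By Kronecker's theorem, as $t\to\infty$ the function
$e^{-\rho t}f(t)$ has upper limit $\gamma>0$ and lower limit
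$\gamma_0-\gamma_1-\cdots-\gamma_p<0$. So there are infinitely many solutions.

Suppose that $\gamma\leq0$. At any solution $t$ we have
$$
\sum_{j=1}^p\gamma_j\big(1-\cos(\omega_jt-2\pi\phi_j)\big)=\gamma+h(t)\leq Ce^{-rt}.
$$
The summands are nonnegative, and $1-\cos2\pi y\geq8y^2$ for $|y|\leq1/2$. Hence there
are integers $k,l$ with
$$
\frac{\omega_1t}{2\pi}=k+\phi_1+O(e^{-rt/2}),\qquad
\frac{\omega_2t}{2\pi}=l+\phi_2+O(e^{-rt/2}),
$$
where the constants are computable from the instance. With $\beta=\omega_2/\omega_1$,
this gives $\beta(k+\phi_1)-(l+\phi_2)=O(e^{-rt/2})$. By Lemma~\ref{sepLem}, either
$k<k_0$ or $rt/2\leq\sqrt k+O(1)$. Since $k=\omega_1t/2\pi+O(1)$, in both cases
$t\leq T$ for a computable $T$. Finally, $f$ is analytic and not identically zero, so
it has finitely many zeros in $[0,T]$.
\end{proof}

\section{NP-Hardness of Nonnegativity}\label{hardSec}

The \emph{nonnegativity problem} asks whether $f(t)\geq0$ for all $t\geq0$. As in
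\cite{BDJB}, its NP-hardness is shown by reducing an NP-complete problem to the
existence of a negative value. Exponential time means time $2^{\ell^{O(1)}}$ on inputs
of length $\ell$.

The reduction below combines the usual quadratic form for \textsc{Max Cut} with the
classical fact that rapidly growing frequencies can be steered one digit at a time.
Large integer frequencies were used for hardness by Plaisted \cite{Pl84}, through an
encoding by primes. For the upper bound we claim no simplification: the algorithm is
that of \cite{BDJB}, and we add a bound on the degree of the polynomial it produces.

\begin{thm}\label{hardThm}
The nonnegativity problem is NP-hard, even for integer instances with $A$
skew-symmetric. For all instances with $A$ skew-symmetric it is decidable in
exponential time.
\end{thm}

\begin{proof}
\emph{Hardness.} Take a graph on $\{1,\ldots,p\}$ with edge set $E\neq\emptyset$, and an
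integer $\kappa$. Deciding whether some cut has at least $\kappa$ edges is NP-complete
\cite{GJ79}. Put $b=8|E|$ and
$$
P(z)=2\kappa-1-|E|+\sum_{\{j,k\}\in E}z_jz_k,\qquad
f(t)=P(\cos bt,\cos b^2t,\ldots,\cos b^pt).
$$
We have $2\cos x\cos y=\cos(x+y)+\cos(x-y)$, and $\cos\omega t$ is a diagonal entry of
the exponential of $t\left(\begin{smallmatrix}0&\omega\\-\omega&0\end{smallmatrix}\right)$.
So $2f$ is given by an integer instance, computable in polynomial time, whose matrix is
block diagonal and skew-symmetric.

At a point of $\{-1,1\}^p$ describing a cut with $w$ edges, $P=2(\kappa-w)-1$. Being
affine in each variable, $P$ attains its minimum over $[-1,1]^p$ at such a point.
Thus $f\geq1$ if every cut has fewer than $\kappa$ edges. Otherwise $P(z)\leq-1$ for
some $z=((-1)^{\epsilon_j})_j$ with $\epsilon_j\in\{0,1\}$. Take
$t=\pi\sum_j\epsilon_jb^{-j}$. As $b$ is even, $b^jt$ is within $\pi/(b-1)$ of
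$\pi\epsilon_j$ modulo $2\pi$. Therefore $f(t)\leq-1+2\pi|E|/(b-1)<0$.

\emph{Upper bound.} After rescaling time, the entries of $A$ are algebraic integers with
conjugates of modulus $2^{O(\ell)}$. Skew-symmetry gives
$f(t)=\sum_{j=1}^nz_je^{i\omega_jt}$, where the $\omega_j$ are real algebraic integers
whose conjugates are bounded by an integer $H=2^{O(\ell)}$. The field $K$ generated by
$i$, the input and the $\omega_j$ has at most exponential degree. It has a primitive
element which is an integer combination of these generators with coefficients of
polynomial length. Standard algorithms for number fields \cite{Le92} therefore find
$K$, the $z_j$ and a maximal $\Q$-independent subfamily, say
$\omega_1,\ldots,\omega_d$, in exponential time. If $d=0$ then $f$ is constant, so let
$d\geq1$.

Fix $j>d$ and put $B=(2nH)^n$. Identify each element of $K$ with its vector of
conjugates, in the maximum norm. The $(B+1)^{d+1}$ combinations of
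$\omega_1,\ldots,\omega_d,\omega_j$ with coefficients in $\{0,\ldots,B\}$ lie in a ball
of radius $nBH$ in a real space of dimension at most $d$. By (\ref{norm}), distinct
values are at distance at least $1$. Comparing volumes, there are at most
$(2nBH+1)^d<(B+1)^{d+1}$ values, so two combinations coincide. Thus the coordinates of
$\omega_j$ in the basis $\omega_1,\ldots,\omega_d$, which linear algebra computes, have
numerators and a common denominator bounded by $B$.

Dividing the basis by the least common denominator for all $j$, we obtain independent
$\xi_1,\ldots,\xi_d$ in which every $\omega_j$ has integer coordinates bounded by
$B^{n+1}$. Hence
$$
f(t)=G(\cos\xi_1t,\sin\xi_1t,\ldots,\cos\xi_dt,\sin\xi_dt)
$$
for a real polynomial $G$ of at most exponential degree and size. By Kronecker's
theorem, $f$ takes a negative value if and only if $G$ does so on the product of $d$
unit circles. With two more variables for the real and imaginary parts of the primitive
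element, this is an existential sentence over $\R$ with integer coefficients in $2d+2$
variables. Such a sentence with $s$ polynomials of degree at most $D$ in $v$ variables,
and coefficients of length $\tau$, can be decided in time $(sD)^{O(v)}\tau^{O(1)}$
\cite{BPR96}. Here that is exponential time.
\end{proof}

\section{Conclusion}

Theorem~\ref{mainThm} depends on transcendence theory only through
Lemma~\ref{sepLem}, and that lemma follows from the fact that a nonsingular matrix of
algebraic integers cannot be too close to a matrix of half its rank. Our separation
bound is weaker than the polynomial one in \cite[Lemma 12]{BDJB}. This affects the size
of $T$, but neither the hypotheses nor the conclusions of the theorem.

The proof does not decide whether a solution exists in the remaining interval $[0,T]$.
That question was posed in \cite{BDJB}, and it is decidable if Schanuel's conjecture
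holds \cite{COW2}.

\end{document}
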